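\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{inneralg}{Algorithm}
\newenvironment{algorithm}[1]{\renewcommand\theinneralg{#1}\inneralg}{\endinneralg}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ED}{\mathbf{E}^{\mathrm D}}
\newcommand{\ET}{\mathbf{E}^{\mathrm T}}
\newcommand{\ES}{\mathbf{E}^{\mathrm S}}
\newcommand{\var}{\mathop{\mathbf{var}}\nolimits}
\newcommand{\vD}{\var^{\mathrm D}}
\newcommand{\vT}{\var^{\mathrm T}}
\newcommand{\vS}{\var^{\mathrm S}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\hf}{\widehat f}

\title{Sharp comparison theorems for ticketed diffusion Monte Carlo}
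\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer and Weare introduced a ticketed version (TDMC) of diffusion Monte Carlo (DMC) and compared the variances of the two. We show that, for non-negative test functions, TDMC is at least as good as DMC for every convex loss. Its second moment is moreover at most $4$ times that of \emph{any} unbiased, non-interacting branching scheme with non-negative weights and no larger mean population. No scheme chosen independently of the test function achieves a smaller constant. For test functions that change sign, the published variance inequality is false. It holds with an extra factor $2$, which is optimal. We give a stratified ticket rule that removes this factor, has the same expected cost, and remains stable as the time step tends to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

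Diffusion Monte Carlo (DMC) estimates Feynman--Kac averages
\begin{equation}\label{e:FK}
\langle f\rangle_t=\E\Bigl(f(y_t)\exp\Bigl(-\sum_{k=1}^t\chi(y_{k-1},y_k)\Bigr)\Bigr)
\end{equation}
of a Markov chain $y$. It runs copies of the chain, and duplicates or removes them according to the factors $e^{-\chi}$. The method is best known from quantum Monte Carlo, but the same mechanism drives splitting methods for rare events and particle filters. In these two applications $y$ is often a diffusion discretised with step $\varepsilon$, and $\chi$ is of order $\sqrt\varepsilon$. The variance of DMC can then blow up as $\varepsilon\to0$.

Building on the RESTART and DPR algorithms \cite{VV,HT,DD}, Hairer and Weare \cite{HW} proposed to give each particle a ticket that determines when it is removed. Their main theorem asserts that the resulting algorithm, TDMC, has the same mean and expected cost as DMC and no larger variance, for every bounded $f$. In \cite{fan} they treated random walks with a linear potential, for which they bounded all moments of the population uniformly in $\varepsilon$ and identified the limit. Dean and Dupuis \cite{DD} analysed the second moment of RESTART-type schemes on the exponential scale of a large deviation principle. For interacting particle systems, resampling rules are compared in \cite{DCM} and, when $\chi$ is of order $\varepsilon$, in \cite{CSSV}. We know of no earlier comparison of TDMC with DMC that goes beyond variances, and of no non-asymptotic comparison with arbitrary branching schemes.

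This article provides both, with optimal constants and for arbitrary $y$ and $\chi$. It also corrects the range of the theorem in \cite{HW}. The proof given there first makes $f$ non-negative by adding a constant. Since the population size is random, this changes the variances, and the conclusion turns out to fail for some $f$ that change sign. We find the worst possible failure, and we construct a stable algorithm for which the assertion holds for all bounded $f$.

Section~\ref{s:summary} describes the algorithms and the results. Section~\ref{s:ex} contains the examples that fix the constants, and Sections~\ref{s:dmc} and~\ref{s:any} contain the proofs. Several ingredients are borrowed. Viewing DMC as a ticketed algorithm whose tickets are redrawn at each step, and comparing pairs of siblings, are ideas from \cite{HW}. Stratification is a standard resampling device \cite{Kit,DCM}. The stratified half of Lemma~\ref{l:cx} is an inequality of Hoeffding--Ra\c sa type, see \cite{Hoe,KR}; we include a short proof. The quadratic expression used in Lemma~\ref{l:lower} is a branching version of the one in pathwise proofs of Doob's $L^2$ inequality \cite{ABPST}.

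\subsection{Notations}

The chain starts at $x_0$, lives on a standard Borel space and need not be time-homogeneous. Its state may record its past, so path functionals are covered. We write $\F_k=\sigma(y_0,\dots,y_k)$ and
\[
P_k=e^{-\chi(y_{k-1},y_k)},\quad W_k=P_1\cdots P_k,\quad R_k=1/W_k,\quad
\bar R_k=\max_{k\le j\le t}R_j,\quad Z_k=\E\bigl(f(y_t)W_t\mid\F_k\bigr),
\]
with $W_0=1$. We call $P_k$ the \emph{multiplier} of step $k$. For a generic multiplier $P>0$ we set
\[
n=\lfloor P\rfloor,\qquad q=P-n,\qquad \sigma_P^2=q(1-q).
\]
The uniform law on $(a,b)$ is $\U(a,b)$, and ``uniform'' alone means $\U(0,1)$. Superscripts D, T and S refer to the three algorithms below. Throughout, $f$ is bounded and the DMC population has a finite second moment at all times up to $t$.

\section{The algorithms and a summary of the main results}\label{s:summary}

The three algorithms differ only in their branching step. Tickets have no effect in the first one, but including them makes comparisons easier.

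\begin{algorithm}{DMC}
Diffusion Monte Carlo, in the form given in \cite{HW}.
\begin{enumerate}
\item Place $M$ particles at $x_0$, with independent uniform tickets.
\item At each step, move every particle independently from its position $x$ to a point $\tilde x$ drawn from the transition kernel of $y$, and set $P=e^{-\chi(x,\tilde x)}$.
\item Replace the particle by $N$ children at $\tilde x$, where $N=n+1$ with probability $q$ and $N=n$ otherwise. Give the children independent uniform tickets.
\item After $t$ steps, return $\hf_t=M^{-1}\sum_{j=1}^{N_t}f(x_t^{(j)})$, where $N_t$ is the number of particles.
\end{enumerate}
\end{algorithm}

\begin{algorithm}{TDMC}
Ticketed DMC \cite{HW}. For a parent with ticket $\theta$, Step 3 becomes:
\begin{enumerate}
\item[3a.] If $\theta>P$, set $N=0$. Otherwise draw $N$ as in DMC and replace it by $\max\{N,1\}$.
\item[3b.] The first child gets the ticket $\theta_1=\theta/P$. The others get independent $\U(1/P,1)$ tickets.
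\end{enumerate}
\end{algorithm}

The third algorithm is new. It removes particles exactly as TDMC does, but the number of children now depends on the ticket of the parent.

\begin{algorithm}{STDMC}
Stratified ticketed DMC. With $c=P/(n+1)$, Step 3 becomes:
\begin{enumerate}
\item[3a.] If $\theta\le c$, set $N=n+1$ with probability $q/c$ and $N=n$ otherwise. The first child gets the ticket $\theta_1=\theta/P$.
\item[3b.] If $\theta>c$, set $N=n$. If $n\ge1$, the first child gets a ticket $\theta_1\sim\U\bigl(\frac1{n+1},\frac1n\bigr)$.
\item[3c.] For $i=2,\dots,N$, child $i$ gets an independent ticket $\theta_i\sim\U\bigl(\frac{i-1}N,\frac iN\bigr)$.
\end{enumerate}
\end{algorithm}

Note that $q\le c$, with equality if $n=0$. All three algorithms are unbiased, and the workload $\mathcal W_t=\sum_{k\le t}N_k$ has the same mean in each (Theorem~\ref{t:mean}). The $M$ initial particles evolve independently, so we take $M=1$ from now on. The comparisons with DMC extend at once to all $M$.

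Our first result replaces the variance by an arbitrary convex loss. Theorem~\ref{t:cx} states that, for $f\ge0$ and every convex $\phi$,
\begin{equation}\label{e:cx}
\ET\phi(\hf_t)\le\ED\phi(\hf_t),\qquad \ES\phi(\hf_t)\le\ED\phi(\hf_t).
\end{equation}
The same holds for the workload. This covers all $L^p$ errors with $p\ge1$, all exponential moments, and the extinction probability $\E(1-N_t)_+$.

For $f$ of arbitrary sign and all $\lambda\in\mathbb R$, Theorem~\ref{t:signed} gives
\begin{equation}\label{e:signed}
\vT\hf_t\le2\vD\hf_t,\qquad \vS\hf_t\le\vD\hf_t,\qquad \ES e^{\lambda\hf_t}\le\ED e^{\lambda\hf_t}.
\end{equation}
The factor $2$ cannot be lowered. One might hope for an algorithm satisfying \eqref{e:cx} for all signed $f$. Proposition~\ref{p:rigid} shows that its ensemble would have the same law as that of DMC, so it would inherit the instability.

Our main result removes DMC from the comparison. A \emph{branching scheme} starts with one particle at $x_0$, which carries a random label from an arbitrary standard Borel space. At each step the particles act independently. Each one moves according to the kernel of $y$, whatever its label, and is then replaced by a finite random family of labelled children at its new position. The law of this family may depend on the time, and on the label and whole path of the parent. At time $t$ each particle $v$ receives a weight $w_v\ge0$ determined by its label and path, and the output is $\hf_t=\sum_v w_vf(y^v_t)$. Here $y^v$ is the path of $v$, and $|v|$ will denote its generation. We call the scheme \emph{admissible} if, for all $\Phi\ge0$ and $k\le t$,
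\begin{equation}\label{e:adm}
\E\sum_{|v|=t}w_v\Phi(y^v)=\E\bigl(W_t\Phi(y_0,\dots,y_t)\bigr),\qquad
\E\sum_{|v|=k}\Phi(y^v)\le\E\bigl(W_k\Phi(y_0,\dots,y_k)\bigr).
\end{equation}
In words, the scheme is unbiased on path space, and along no path does it use more particles on average than DMC. The three algorithms above are admissible. So is any combination of weights, splitting and Russian roulette that respects this budget.

Let $H(f)$ be the infimum of $\E\hf_t^{\,2}$ over all admissible schemes, including those tailored to $f$ and to the chain. Theorem~\ref{t:opt} states that, for $f\ge0$,
\begin{equation}\label{e:opt}
\ET\hf_t^{\,2}\le4H(f),\qquad \ES\hf_t^{\,2}\le8H(f),
\end{equation}
and that both constants are attained in the limit. By Theorem~\ref{t:minimax}, no scheme chosen independently of $f$ can guarantee a constant below $4$, even if it is tailored to the chain. In this sense \emph{TDMC is minimax optimal}.

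Stability follows by comparison with a scheme that uses a single particle. For every bounded $f$, Corollary~\ref{c:stable} gives
\begin{equation}\label{e:stable}
\ET\hf_t^{\,2}\le4\,\E\frac{f(y_t)^2W_t^2}{\min_{k\le t}W_k},\qquad
\ES\hf_t^{\,2}\le8\,\E\frac{f(y_t)^2W_t^2}{\min_{k\le t}W_k}.
\end{equation}
The number of steps does not appear. For instance, if $\chi(x,y)=V(y)-V(x)$ with $V$ bounded, the right sides are bounded in terms of $\|f\|_\infty$ and $\|V\|_\infty$ alone, whatever the chain. For a Brownian motion $B$ sampled at intervals $\varepsilon$ up to time $1$, with $\chi(x,y)=y-x$, both algorithms satisfy $\E N_t^2\le8\,\E\exp(3\sup_{s\le1}|B_s|)$. For DMC this moment grows like $\varepsilon^{-1/2}$ \cite{HW}.

These results have limits. Interacting schemes, such as those with population control, are not covered. The bounds \eqref{e:opt} concern second moments and have no analogue for variances: if the multipliers are deterministic and larger than $1$, a single weighted particle estimates $\langle1\rangle_t$ exactly. Finally, STDMC is not uniformly better than TDMC. We do not know whether an algorithm that never has larger variance than DMC, for any signed $f$, can achieve a constant below $8$ in \eqref{e:opt}.

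\section{Two examples}\label{s:ex}

Call $\theta W_k$ the \emph{level} of a particle with ticket $\theta$ at time $k$, where $W_k$ is computed along its path. In TDMC a first child keeps the level of its parent, and we regard it as the same particle. Other children born at step $k$ have levels in $(W_{k-1},W_k)$. A particle is removed when $W$ falls below its level. In both examples the state of the chain includes a clock.

\subsection{A test function that changes sign}\label{s:ex1}

Fix $p,q\in(0,1)$ and $J\ge1$, and put $L=(1+q)^J$. The first $J$ steps have multiplier $1+q$. In the last step the chain moves with probability $p$ to a state $\mathsf a$, with multiplier $1$. Otherwise it moves to a state $\mathsf b$, with multiplier $1/L$. Under TDMC the initial particle always survives, and every other particle is removed if it moves to $\mathsf b$.

First take $J=1$, $p=q=\frac12$, $f(\mathsf a)=2$ and $f(\mathsf b)=-1$. Under TDMC the initial particle contributes $2$ or $-1$ with equal probabilities. Independently, a second particle contributes $2$ with probability $\frac14$. Under DMC there are one or two particles after the first step, and each contributes $2$, $-1$ or $0$ with probabilities $\frac12,\frac13,\frac16$. Such a contribution has mean $\frac23$ and variance $\frac{17}9$. Hence
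\[
\vT\hf_2=\frac94+\frac34=3,\qquad \vD\hf_2=\frac32\cdot\frac{17}9+\frac14\cdot\frac49=\frac{53}{18}<3.
\]

Now take general parameters, with $f(\mathsf a)=2/(pL)$ and $f(\mathsf b)=-1/(1-p)$. In both algorithms the first $J$ steps form the same Galton--Watson process, so
\[
\E N_J=L,\qquad s^2:=\var(N_J/L)=\frac{1-q}{1+q}\Bigl(1-\frac1L\Bigr).
\]
Under TDMC the conditional mean of $\hf_t$ given $N_J$ is $2N_J/L-1$. Under DMC each of the $N_J$ particles contributes independently, with mean $1/L$ and second moment $4/(pL^2)+1/((1-p)L)$. Therefore
\[
\vT\hf_t\ge4s^2,\qquad \vD\hf_t\le s^2+\frac4{pL}+\frac1{1-p}.
\]
Letting $J\to\infty$ and then $p,q\to0$, the ratio of these bounds tends to $2$.

\subsection{Repeated bottlenecks}\label{s:ex2}

Fix $p\in(0,1)$ and integers $J,L\ge2$. The chain runs for $J$ rounds of two steps. The first step of a round has multiplier $L$. In the second step the chain \emph{continues} with probability $p$, with multiplier $1/L$. Otherwise it \emph{stops}, and this multiplier and all later ones equal $1$. Let $I$ be the round in which it stops. Put $f=p^{-I/2}/L$ if $I\le J$, and $f=0$ if it never stops.

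Since $W_k\ge1$, a single particle with final weight $W_t$ is an admissible scheme. Thus
\begin{equation}\label{e:H0}
H(f)\le\E\bigl(p^{-I};\,I\le J\bigr)=J(1-p)/p=:H_*.
\end{equation}
Under TDMC the initial particle is never removed. Condition on its stopping round $I\le J$. In each round $i\le I$ it has $L-1$ further children, each of which stops in that round with probability $1-p$. Hence
\begin{equation}\label{e:hardy}
\ET(\hf_t\mid I)\ge\Bigl(1-\frac1L\Bigr)(1-p)\sum_{i\le I}p^{-i/2}
=\Bigl(1-\frac1L\Bigr)(1+\sqrt p)\,(p^{-I/2}-1).
\end{equation}
Squaring and averaging gives $\liminf_{J\to\infty}\ET\hf_t^{\,2}/H_*\ge(1-1/L)^2(1+\sqrt p)^2$. This tends to $4$ as $L\to\infty$ and $p\to1$. The constant is that of Hardy's inequality.

For STDMC, insert $\ell$ pairs of steps with multipliers $1+q$ and $1/(1+q)$ before each round, as long as the chain has not stopped. The bound \eqref{e:H0} is unchanged. With probability $\frac12$ the initial ticket is at most $\frac12$, and the initial particle then keeps its level and is never removed. In each inserted pair it has a second child with probability $2q/(1+q)$.

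This child survives the downward step with probability $\rho=(1-q)/(1+q)$. Its ticket then exceeds $(1+q)/2$, so it is redrawn from $\U(\frac12,1)$ in the next upward step. The child therefore survives each further pair with probability $\rho$. The mean number of particles entering the round in this way, including the initial one, is
\[
1+\frac{2q}{1+q}\sum_{i=1}^\ell\rho^i,
\]
which tends to $2$ as $\ell\to\infty$ and then $q\to0$. On an event of probability $\frac12$, the right side of \eqref{e:hardy} is multiplied by this factor. So $\ES\hf_t^{\,2}/H_*$ can exceed any number below $8$.

\section{Bias and comparison with Algorithm DMC}\label{s:dmc}

We begin with the first moments. For DMC and TDMC, unbiasedness is proved in \cite{HW}.

\begin{theorem}\label{t:mean}
For each of the three algorithms, each $k\le t$ and each $\Phi\ge0$,
\[
\E\sum_{|v|=k}\Phi(y^v,\theta_v)=\E\Bigl(W_k\int_0^1\Phi(y_0,\dots,y_k,\theta)\,d\theta\Bigr),
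\]
where $\theta_v$ is the ticket of $v$. In particular $\E\hf_t=\langle f\rangle_t$ and $\E\mathcal W_t=\sum_{k\le t}\E W_k$.
\end{theorem}

This follows by induction on $k$ from the last assertion of the next lemma.

\begin{lemma}\label{l:one}
Fix $P$, and let the parent have a uniform ticket. Then $N$ has the same law in all three algorithms and, given $N$, the tickets of the children are independent. If $P\le1$, the child, if there is one, has a uniform ticket. If $P>1$ then, given $N$:
\begin{itemize}
\item in TDMC, $\theta_1\sim\U(0,1/P)$ and $\theta_i\sim\U(1/P,1)$ for $i\ge2$;
\item in STDMC, $\theta_i\sim\U\bigl(\frac{i-1}N,\frac iN\bigr)$ for every $i$, including $i=1$.
\end{itemize}
In all cases $\E\sum_{i\le N}F(\theta_i)=P\int_0^1F$.
\end{lemma}

\begin{proof}
Only STDMC with $n\ge1$ requires a computation. On $\{N=n+1\}$, the ticket $\theta_1$ has density $Pq/c=(n+1)q$ on $(0,\frac1{n+1})$. On $\{N=n\}$, Step 3a gives it density $P-(n+1)q=n(1-q)$ on the same interval. Step 3b gives it density $n(n+1)(1-c)=n(1-q)$ on $(\frac1{n+1},\frac1n)$. Thus $N=n+1$ with probability $q$, and $\theta_1\sim\U(0,1/N)$ given $N$. The other claims follow directly.
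\end{proof}

We turn to convex losses. Recall that $X$ is dominated by $Y$ in \emph{convex order} if $\E\phi(X)\le\E\phi(Y)$ for all convex $\phi$. For integrable variables with equal means it suffices to test $\phi(x)=(x-a)_+$. The order is preserved by mixtures and by independent sums \cite[Section~3.A]{SS}.

\begin{theorem}\label{t:cx}
Let $f\ge0$. Under TDMC and under STDMC, each of $\hf_t$ and $\mathcal W_t$ is dominated in convex order by the same quantity under DMC.
\end{theorem}

The main point is a comparison over a single branching step.

\begin{lemma}\label{l:cx}
Let $(\mu_\theta)$ be laws on $[0,\infty)$ that decrease stochastically in $\theta$, and assume that $\bar\mu=\int_0^1\mu_\theta\,d\theta$ has finite mean. Branch a parent with a uniform ticket, and draw $X_i\sim\mu_{\theta_i}$ independently given the tickets. Then $\sum_{i\le N}X_i$ under TDMC or STDMC is dominated in convex order by the same sum under DMC.
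\end{lemma}

\begin{proof}
The means agree, and for $P\le1$ so do the laws. Let $P>1$ and $\phi(x)=(x-a)_+$. Products of measures will denote convolutions. Call $\Delta$ an \emph{upward difference} if $\Delta=\mu-\nu$ for integrable laws with $\mu$ stochastically larger than $\nu$. For upward differences $\Delta,\Delta'$ and any integrable law $\eta$,
\begin{equation}\label{e:second}
\int\phi\,d(\Delta\Delta'\eta)\ge0.
\end{equation}
Indeed, by monotone coupling the integral is an average of terms $\phi(x+d+d')-\phi(x+d)-\phi(x+d')+\phi(x)$ with $d,d'\ge0$. We interpolate between the two laws to be compared, and check that the derivative is a positive combination of measures of this form.

For STDMC, condition on $N$. Let $\rho_i$ be the average of $\mu_\theta$ over the $i$th stratum $(\frac{i-1}N,\frac iN)$, and let $\rho_{i,s}=(1-s)\rho_i+s\bar\mu$. Since $\bar\mu=N^{-1}\sum_j\rho_j$,
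\[
\frac d{ds}\prod_{i=1}^N\rho_{i,s}=\frac{1-s}N\sum_{i<j}(\rho_i-\rho_j)^2\prod_{l\ne i,j}\rho_{l,s}.
\]
Each $\rho_i-\rho_j$ with $i<j$ is an upward difference, so \eqref{e:second} applies.

For TDMC, let $\alpha$ and $\beta$ be the averages of $\mu_\theta$ over $(0,1/P)$ and $(1/P,1)$, and put $\Delta=\alpha-\beta$. Let $\alpha_s=(1-s)\alpha+s\bar\mu$ and $\beta_s=(1-s)\beta+s\bar\mu$. Their derivatives are $-(P-1)\Delta/P$ and $\Delta/P$, and $\alpha_s=\beta_s+(1-s)\Delta$. Averaging over $N$,
\[
\frac d{ds}\E\bigl(\alpha_s\beta_s^{N-1}\bigr)
=\frac\Delta P\,\E\bigl((N-P)\beta_s^{N-1}\bigr)+\frac{1-s}P\,\Delta^2\,\E\bigl((N-1)\beta_s^{N-2}\bigr).
\]
The first expectation on the right equals $\sigma_P^2\beta_s^{n-1}(\beta_s-\mathbf e)$, where $\mathbf e$ is the unit mass at $0$. Both $\Delta$ and $\beta_s-\mathbf e$ are upward differences, so \eqref{e:second} applies again.
\end{proof}

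\begin{proof}[Proof of Theorem~\ref{t:cx}]
Both quantities have the form $\sum_{k\le t}\sum_jf_k(x_k^{(j)})$ with bounded $f_k\ge0$. Let $\mu_k(x,\theta)$ be the law of the part of this sum that comes from a particle $(x,\theta)$ at time $k$ and from its descendants.

Parents with tickets $\theta\le\theta'$ and the same multiplier can be coupled so that $N\ge N'$ and $\theta_i\le\theta_i'$ for $i\le N'$. It is enough to use the same random numbers, except in STDMC when $\theta\le c<\theta'$. In that case $N\ge n=N'$ and, if $n\ge1$, we have $\theta_1\le\frac1{n+1}\le\theta_1'$. For $i\ge2$ we take $\theta_i=(i-\xi_i)/N$ and $\theta_i'=(i-\xi_i)/N'$ with common uniform $\xi_i$. By backward induction, $\mu_k(x,\theta)$ decreases stochastically in $\theta$.

We claim that $\int_0^1\mu_k(x,\theta)\,d\theta$ is dominated by the corresponding DMC law, for almost every $x$ under the law of $y_k$. For $k=t$ the two laws agree. For $k<t$, condition on the next move. By Lemma~\ref{l:cx}, giving all children fresh uniform tickets increases the law in convex order. By the induction hypothesis, letting each of these children run DMC increases it again. The result is the DMC law. The case $k=0$ is the theorem.
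\end{proof}

In particular, $N_t$ has a finite second moment under all three algorithms. We now allow $f$ to change sign.

\begin{theorem}\label{t:signed}
The three inequalities \eqref{e:signed} hold for every bounded $f$ and every $\lambda\in\mathbb R$. The constant $2$ in the first one is optimal.
\end{theorem}

The proof uses a formula for second moments. Let $F_k(\theta)$ be the expected contribution to $\hf_t$ of a particle at $y_k$ with ticket $\theta$ at time $k$. Let $h_k(\theta)$ be its expected number of descendants at time $t$ when all later multipliers are frozen at the values $P_{k+1},\dots,P_t$. Backward induction and Lemma~\ref{l:one} give
\begin{equation}\label{e:Fh}
F_k(\theta)=\E\bigl(f(y_t)h_k(\theta)\mid\F_k\bigr),\qquad
\int_0^1h_k=W_tR_k,\qquad m_k:=\int_0^1F_k=R_kZ_k.
\end{equation}
The functions $F_k$ and $h_k$ depend on the algorithm, but $m_k$ does not. For a parent with a uniform ticket and multiplier $P$, put $C_P(F)=\E\sum_{i\ne j}F(\theta_i)F(\theta_j)$.

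\begin{lemma}\label{l:pairs}
For each of the three algorithms,
\begin{equation}\label{e:pairs}
\E\hf_t^{\,2}=\E\bigl(R_tZ_t^2\bigr)+\sum_{k=1}^t\E\bigl(W_{k-1}C_{P_k}(F_k)\bigr).
\end{equation}
If $P\le1$ then $C_P=0$. If $P>1$ then, with $m=\int_0^1F$,
\begin{align}
C^{\mathrm D}_P(F)&=\bigl(P(P-1)+\sigma_P^2\bigr)m^2,\label{e:CD}\\
C^{\mathrm T}_P(F)&=2(P-1)ab+\bigl((P-1)(P-2)+\sigma_P^2\bigr)b^2,\label{e:CT}\\
C^{\mathrm S}_P(F)&=\E\sum_{i\ne j}a_ia_j=C^{\mathrm D}_P(F)-\E\sum_{i\le N}(a_i-m)^2.\label{e:CS}
\end{align}
Here $a$, $b$ and $a_i$ are the averages of $F$ over $(0,1/P)$, $(1/P,1)$ and $(\frac{i-1}N,\frac iN)$.
\end{lemma}

\begin{proof}
Expand the square. By Theorem~\ref{t:mean}, the diagonal terms give $\E(W_tf(y_t)^2)=\E(R_tZ_t^2)$. Sort the other pairs by the step $k$ at which their ancestral lines separate. The subtrees of distinct siblings are conditionally independent, so Theorem~\ref{t:mean} at time $k-1$ gives the $k$th summand. The remaining formulas follow from Lemma~\ref{l:one} and the identity $\sum_ia_i=Nm$.
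\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:signed}]
The variance bound for STDMC follows from \eqref{e:pairs} and \eqref{e:CS}. For exponential moments, let $\psi(\theta)$ be the expectation of $e^{\lambda X}$, where $X$ is the contribution of a child with ticket $\theta$. Given $N$, the children together give the product of the averages of $\psi$ over the $N$ strata. By the arithmetic--geometric mean inequality this is at most $(\int_0^1\psi)^N$. Backward induction concludes as in Theorem~\ref{t:cx}.

Consider now TDMC. Under DMC, the conditional expectation of $\hf_t$ is a martingale along the successive moves and branchings. Keeping only the variance added by the branchings, we get
\begin{equation}\label{e:sigma}
\vD\hf_t\ge\Sigma_++\Sigma_-,\qquad
\Sigma_\pm=\sum_{k=1}^t\E\bigl(W_{k-1}\sigma_{P_k}^2m_k^2;\ \pm(P_k-1)>0\bigr).
\end{equation}
For $P>1$ put $d=m-b$, so that $a=m+(P-1)d$. Since $\sigma_P^2\le P-1$, equations \eqref{e:CD} and \eqref{e:CT} give
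\[
C_P^{\mathrm T}(F)-C_P^{\mathrm D}(F)=-2\sigma_P^2md-\bigl(P(P-1)-\sigma_P^2\bigr)d^2\le\sigma_P^2m^2+(P-1)d^2.
\]
Let $d_k$ be the value of $d$ for $F_k$ and $P_k$. By \eqref{e:pairs} and \eqref{e:sigma}, it suffices to show that
\begin{equation}\label{e:goal}
\sum_{k=1}^t\E\bigl(W_{k-1}(P_k-1)d_k^2;\ P_k>1\bigr)\le\Sigma_-.
\end{equation}

We first compute $h_k$. Levels never decrease along a line of descent, so $h_k(\theta)=0$ if $\theta W_k>\min_{k\le j\le t}W_j$. Otherwise the particle is never removed, and its further children do not depend on $\theta$. So $h_k$ is constant on $(0,R_k/\bar R_k]$, and \eqref{e:Fh} determines the constant:
\[
h_k(\theta)=W_t\bar R_k\,\one\{\theta\le R_k/\bar R_k\}.
\]
On $\{P_k>1\}$, the average $b_k$ of $F_k$ over $(1/P_k,1)$ therefore satisfies $(P_k-1)b_k=\E\bigl(Z_t(R_{k-1}-\bar R_k)_+\mid\F_k\bigr)$. Also $(P_k-1)m_k=(R_{k-1}-R_k)Z_k$. Let $\tau=\tau(k,r)$ be the first time $j>k$ with $R_j>r$. Subtracting and using optional stopping,
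\[
(P_k-1)d_k=\int_{R_k}^{R_{k-1}}\E\bigl(Z_\tau;\,\tau\le t\mid\F_k\bigr)\,dr.
\]
The interval has length $(P_k-1)R_k$, and $W_{k-1}R_k\le1$. The Cauchy--Schwarz inequality thus yields
\[
W_{k-1}(P_k-1)d_k^2\le\int_{R_k}^{R_{k-1}}\E\bigl(Z_\tau^2;\,\tau\le t\mid\F_k\bigr)\,dr.
\]
For fixed $r$, the map $k\mapsto\tau(k,r)$ sends distinct downcrossings of $r$ by $R$ to distinct upcrossings. Hence the left side of \eqref{e:goal} is at most $\E\sum_jZ_j^2(R_j-R_{j-1})_+$. This equals $\Sigma_-$, because $W_{j-1}P_j(1-P_j)R_j^2=R_j-R_{j-1}$. Optimality was shown in Section~\ref{s:ex1}.
\end{proof}

Finally, we show that the sign condition in Theorem~\ref{t:cx} cannot be removed by a change of algorithm. Append to the chain a step with multiplier $1$, in which each particle draws an independent fair sign $\varsigma_j$. The test function $\varsigma g(x)$ then has the estimator $\sum_j\varsigma_jg(x^{(j)})$.

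\begin{proposition}\label{p:rigid}
Let $\{x^{(j)}\}$ be a finite random ensemble with the same mean measure as the DMC ensemble at time $t$. Suppose that, for every bounded $g$, the sum $\sum_j\varsigma_jg(x^{(j)})$ is dominated in convex order by its DMC counterpart. Then the two ensembles have the same law.
\end{proposition}

\begin{proof}
The two sums, $X$ and $Y$ say, both have mean $0$ and second moment $\langle g^2\rangle_t$. Hence
\[
\int_{\mathbb R}\bigl(\E(Y-a)_+-\E(X-a)_+\bigr)\,da=\tfrac12\bigl(\E Y^2-\E X^2\bigr)=0.
\]
The integrand is continuous and non-negative, so it vanishes, and $X$ and $Y$ have the same law. Therefore $\E e^{iX}=\E\prod_j\cos g(x^{(j)})$ is the same for both ensembles. Taking $g=\arccos e^{-\psi}$ with $\psi\ge0$ shows that their Laplace functionals agree.
\end{proof}

\section{Comparison with arbitrary branching schemes}\label{s:any}

In this section $f\ge0$, except in Corollary~\ref{c:stable}. We set $\kappa=1$ for TDMC and $\kappa=2$ for STDMC.

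\begin{theorem}\label{t:opt}
For every chain, every $\chi$ and every bounded $f\ge0$, TDMC and STDMC satisfy
\[
\E\hf_t^{\,2}\le4\kappa\,H(f).
\]
For neither algorithm can the constant be lowered.
\end{theorem}

Optimality was shown in Section~\ref{s:ex2}. To prove the bound, we compare both sides with a functional of the chain alone. Add a step $t+1$ in which every particle stays in place and has one child, and put $Z_{t+1}=Z_t$, $\F_{t+1}=\F_t$. For $1\le j\le k\le t+1$ define
\[
K_{jk}=\min_{j-1\le i\le k-1}W_i,\qquad U_k=\sum_{j<k}\delta_jK_{jk},\qquad \delta_k=R_{k-1}(Z_k-U_k)_+,
\]
the last two recursively in $k$. Thus $\delta_k$ is $\F_k$-measurable, and it is the smallest non-negative number for which
\begin{equation}\label{e:cover}
Z_k\le\sum_{j\le k}\delta_jK_{jk}.
\end{equation}
The functional is
\[
\Theta=\E\sum_{k=1}^{t+1}\delta_kZ_k=\E\Bigl(Z_t\sum_{k=1}^{t+1}\delta_k\Bigr).
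\]
It is finite, because $\E(\delta_kZ_k)\le\E(R_{k-1}Z_k^2)\le\ED\hf_t^{\,2}$. For the last inequality, bound $\hf_t^{\,2}$ below by the sum of the squared contributions of the particles in generation $k-1$, and condition on their next moves. Theorem~\ref{t:opt} follows from the next two lemmas.

\begin{lemma}\label{l:lower}
Every admissible scheme satisfies $\Theta\le2\,\E\hf_t^{\,2}$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $\G_k$ be the history of the scheme up to generation $k$. For $|v|=k$, let $F_v\ge0$ be the conditional expectation, given $\G_k$, of the part of $\hf_t$ that comes from $v$ and its descendants. Let $G_u$ be the sum of $F_v$ over the children $v$ of $u$. Given $\G_{k-1}$, the variables $G_u$ with $|u|=k-1$ are independent with means $F_u$. Hence $Q_k=\E(\sum_{|v|=k}F_v)^2$ satisfies
\begin{equation}\label{e:mart}
Q_k-Q_{k-1}=\E\sum_{|u|=k-1}(G_u-F_u)^2,\qquad Q_{t+1}=\E\hf_t^{\,2}.
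\end{equation}

Give each child $v$ of $u$ the \emph{share} $s_v=F_v/G_u$, with $s_v=0$ if $G_u=0$. Shares are non-negative and sum to at most $1$ in each family. For $|u|=k-1$, let $\tilde y^u$ be the path of $u$ extended by its next move, and let $\delta_u$ be the value of $\delta_k$ on this path. Define $z=0$ for the initial particle, and
\[
z_v=s_v(z_u+\delta_u)\quad\text{for each child $v$ of $u$}.
\]
Then $2F_v-z_v=s_v(2G_u-z_u-\delta_u)$. Summing over the children of $u$,
\begin{equation}\label{e:square}
\sum_v(2F_v-z_v)^2\le(2G_u-z_u)^2-4\delta_uG_u+\delta_u(2z_u+\delta_u).
\end{equation}
The two conditions in \eqref{e:adm} give, respectively,
\[
\E\sum_{|u|=k-1}\delta_uG_u=\E(\delta_kZ_k),\qquad \E\sum_{|u|=k-1}\delta_u^2\le\E(\delta_k^2W_{k-1}).
\]

We claim that also $\E\sum_{|u|=k-1}\delta_uz_u\le\E(\delta_kU_k)$. Let $s_{j,u}$ be the product of the shares along the ancestral line of $u$ in generations $j,\dots,k-1$, with $s_{k,u}=1$. Then $z_u=\sum_{j<k}\delta_j(y^u)s_{j,u}$. For $j-1\le i\le k-1$ and $\Phi\ge0$,
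\[
\E\sum_{|u|=k-1}s_{j,u}\Phi(\tilde y^u)\le\E\sum_{|u|=k-1}s_{i+1,u}\Phi(\tilde y^u)\le\E\bigl(W_i\Phi(y_0,\dots,y_k)\bigr).
\]
The first inequality holds because shares are at most $1$. For the second, integrate out the last move, sum the shares within each family, and repeat until generation $i$ is reached; then use \eqref{e:adm}. Now split path space according to the first $i$ that attains the minimum in $K_{jk}$. This shows that $W_i$ may be replaced by $K_{jk}$ in the bound. Taking $\Phi=\delta_j\delta_k$ and summing over $j<k$ proves the claim.

When $\delta_k>0$ we have $2U_k+\delta_kW_{k-1}=U_k+Z_k\le2Z_k$. Hence
\[
\E\sum_{|u|=k-1}\delta_u(2z_u+\delta_u)\le2\,\E(\delta_kZ_k).
\]
Put $D_k=\E\sum_{|v|=k}(2F_v-z_v)^2$. Since $z_u$ is $\G_{k-1}$-measurable, \eqref{e:mart} and \eqref{e:square} yield
\[
D_k\le D_{k-1}+4(Q_k-Q_{k-1})-2\,\E(\delta_kZ_k).
\]
As $D_0=4Q_0$, all terms are finite. Summing over $k$ gives $0\le D_{t+1}\le4\,\E\hf_t^{\,2}-2\Theta$.
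\end{proof}

\begin{lemma}\label{l:upper}
TDMC and STDMC satisfy $\E\hf_t^{\,2}\le2\kappa\,\Theta$.
\end{lemma}

\begin{proof}
In both algorithms, a parent with ticket $\theta\le\min\{1/\kappa,P\}$ has a first child with ticket $\theta/P$, and the law of its other children does not depend on $\theta$. For STDMC this holds because $c=P$ if $P<1$, and $c\ge\frac12$ if $P\ge1$. Let $B_P(F)$ be the expected sum of $F$ over the tickets of these other children. It vanishes for $P\le1$. For $F\ge0$ with $m=\int_0^1F$, we claim that
\begin{equation}\label{e:CB}
C_P(F)\le2Pm\,B_P(F).
\end{equation}
Let $P>1$. For TDMC we have $B_P(F)=(P-1)b$ and $Pm=a+(P-1)b$, so the claim follows from \eqref{e:CT} and $\sigma_P^2\le P(P-1)$. For STDMC, the law of $N$ in Step 3a is the size-biased version of its law under DMC. So $PB_P(F)=\E(N\sum_{i\ge2}a_i)$, with $N$ distributed as in DMC. The claim follows from \eqref{e:CS}, since $\sum_{i\ne j}a_ia_j\le2Nm\sum_{i\ge2}a_i$.

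Put $\gamma_k=R_tB_{P_k}(h_k)$ for $k\le t$, and $\gamma_{t+1}=R_t$. By \eqref{e:Fh} and \eqref{e:CB}, we have $W_{k-1}C_{P_k}(F_k)\le2Z_k\,\E(Z_t\gamma_k\mid\F_k)$. Then \eqref{e:pairs} and \eqref{e:cover} give
\[
\E\hf_t^{\,2}\le2\,\E\Bigl(Z_t\sum_{k=1}^{t+1}Z_k\gamma_k\Bigr)\le2\,\E\Bigl(Z_t\sum_{j=1}^{t+1}\delta_j\sum_{k=j}^{t+1}\gamma_kK_{jk}\Bigr).
\]
It remains to show that, along every path,
\begin{equation}\label{e:carleson}
\sum_{k=j}^{t+1}\gamma_kK_{jk}\le\kappa.
\end{equation}

Freeze the multipliers, and take a particle at time $j-1$ with level $\ell=\theta W_{j-1}\le K_{jk}/\kappa$. Then $\ell R_i\le1/\kappa$ for $j-1\le i\le k-1$, and $\ell R_{i-1}\le P_i$ for $j\le i\le k-1$. So its line of first children survives until time $k-1$, with tickets $\ell R_i$. If $k\le t$, the other children of this line at step $k$ have on average $W_t\gamma_k$ descendants at time $t$. If $k=t+1$, the line itself provides $1=W_t\gamma_{t+1}$ such descendant. These sets of descendants are disjoint for different $k$, so
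\[
h_{j-1}(\theta)\ge W_t\sum_{k=j}^{t+1}\gamma_k\,\one\{\theta\le R_{j-1}K_{jk}/\kappa\}.
\]
Integrate over $\theta\in(0,1)$. Since $R_{j-1}K_{jk}\le1$ and $\int_0^1h_{j-1}=W_tR_{j-1}$, we obtain \eqref{e:carleson}.
\end{proof}

\begin{corollary}\label{c:stable}
The bounds \eqref{e:stable} hold for every bounded $f$.
\end{corollary}

\begin{proof}
Replacing $f$ by $|f|$ does not decrease the left sides, so assume $f\ge0$. Run one particle with a uniform label $\theta$, remove it as soon as $W_k<\theta$, and give it the final weight $W_t/\min_{k\le t}W_k$. Given its path, it is alive at time $k$ with probability $\min_{i\le k}W_i\le W_k$. The scheme is therefore admissible, and its second moment is $\E\bigl(f(y_t)^2W_t^2/\min_{k\le t}W_k\bigr)$. Apply Theorem~\ref{t:opt}.
\end{proof}

Our last result shows that the factor $4$ is not a defect of TDMC. Every scheme that must serve several test functions pays it.

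\begin{theorem}\label{t:minimax}
For every $\Lambda<4$ there are a chain, a function $\chi$ and finitely many bounded test functions $g\ge0$ with the following property. Every admissible scheme has $\E\widehat g_t^{\,2}>\Lambda H(g)$ for at least one of these $g$.
\end{theorem}

\begin{proof}
Take the first chain of Section~\ref{s:ex2}, and let it draw a uniform mark in $\{1,\dots,L\}$ in the step in which it stops. The test functions are $f$ and $f_l=f\,\one\{\text{mark}=l\}$ for $1\le l\le L$. Suppose that an admissible scheme satisfies $\E\widehat g_t^{\,2}\le\Lambda H(g)$ for all of them.

Under TDMC there is no branching after stopping, so distinct stopped particles have independent marks. By \eqref{e:H0} and Theorem~\ref{t:opt},
\[
\sum_l\ET(\widehat{f_l})_t^2\le\E\bigl(W_tf(y_t)^2\bigr)+\frac1L\,\ET\hf_t^{\,2}\le\frac{5H_*}L.
\]
Since TDMC is admissible, our scheme satisfies
\begin{equation}\label{e:marks}
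\sum_l\E(\widehat{f_l})_t^2\le5\Lambda H_*/L.
\end{equation}

We use the notation of Lemma~\ref{l:lower} for the function $f$. Let $A_i$ be the set of unstopped particles that are about to take the second step of round $i$. For $u\in A_i$, and conditionally on $\G_{2i-1}$, define
\[
a_u=\E(G_u;\,u\text{ stops}),\qquad b_u=\E(G_u;\,u\text{ continues}).
\]
Let $\pi_u\le p$ be the conditional probability that $u$ continues and has a child. Then $F_u=a_u+b_u$. By Cauchy--Schwarz, the conditional second moment of $G_u$ is at least $a_u^2+b_u^2/\pi_u$, where $0/0=0$. For $0<\eta<1-p$ it follows that
\begin{equation}\label{e:local}
\E\bigl((G_u-F_u)^2\mid\G_{2i-1}\bigr)\ge\frac{b_u^2}{\pi_u}-b_u^2-2a_ub_u\ge(1-p-\eta)\frac{b_u^2}{\pi_u}-\frac{a_u^2}\eta.
\end{equation}

Let $S_{u,l}$ be the contribution of the descendants of $u$ to $(\widehat{f_l})_t$ if $u$ stops in this step, and $0$ otherwise. At most one of the $S_{u,l}$ is non-zero, so $a_u^2\le\sum_l\E(S_{u,l}^2\mid\G_{2i-1})$. Different $u$ involve disjoint sets of final particles. Hence \eqref{e:marks} gives
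\[
\sum_{i=1}^J\E\sum_{u\in A_i}a_u^2\le5\Lambda H_*/L.
\]
Next, by \eqref{e:adm},
\[
\E\sum_{u\in A_i}\pi_u\le p^i,\qquad
\E\sum_{u\in A_i}b_u=\sum_{j=i+1}^J(1-p)p^{j/2-1}=(1+\sqrt p)\,p^{(i-1)/2}\bigl(1-p^{(J-i)/2}\bigr).
\]
Another application of Cauchy--Schwarz gives
\[
\E\sum_{u\in A_i}\frac{b_u^2}{\pi_u}\ge\frac{(1+\sqrt p)^2}p\bigl(1-p^{(J-i)/2}\bigr)^2.
\]
Sum \eqref{e:local} over $u$ and $i$, and use \eqref{e:mart} together with $\E\hf_t^{\,2}\le\Lambda H_*$. After dividing by $H_*=J(1-p)/p$ we obtain
\[
\Lambda\ge\frac{1-p-\eta}{1-p}\,(1+\sqrt p)^2\,\frac1J\sum_{i=1}^J\bigl(1-p^{(J-i)/2}\bigr)^2-\frac{5\Lambda}{\eta L}.
\]
With $\eta=L^{-1/2}$, the right side tends to $(1+\sqrt p)^2$ as $J,L\to\infty$. Choosing $p$ with $(1+\sqrt p)^2>\Lambda$, and then $J$ and $L$ large, gives a contradiction.
\end{proof}

\end{document}
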